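\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tgh}{th}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\arch}{arch}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sT}{\mathsf{T}}
\allowdisplaybreaks

\begin{document}

\begin{center}
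{\Large\bf Uniform high-temperature asymptotics of the transverse dynamical
correlation function of the XX chain: from Gaussian to exponential decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the transverse dynamical two-point function of the XX chain at high
temperature $T$, allowing distance and time to grow arbitrarily with $T$. We
obtain a convergent series, valid for every magnetic field, whose leading
coefficient is a Toeplitz determinant of Bessel functions, and we locate the
curve in space-time at which the leading term ceases to dominate. We then
determine the logarithm of the modulus of the correlation function, to leading
order, uniformly in all of space-time. It is given by elliptic integrals and
describes the crossover from Gaussian to exponential decay at times of order
$\ln T$. At zero field the estimate holds at every point. At non-zero field the
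lower bound holds outside small exceptional sets, which in general cannot be
avoided because the correlation function has real zeros.
\end{abstract}

\section{Introduction}
In \cite{GKS} G\"ohmann, Kozlowski and Suzuki found the leading
high-temperature behaviour of the transverse two-point function of the XX chain
at fixed distance and time. Here we remove the restriction to fixed distance and
time. The Hamiltonian is
\begin{equation}
 H_L=J\sum_{j=1}^L\bigl(\sigma^x_{j-1}\sigma^x_j+\sigma^y_{j-1}\sigma^y_j\bigr)
     -\frac h2\sum_{j=1}^L\sigma^z_j ,
\end{equation}
with periodic boundary conditions, $J>0$ and $h\in\mathbb R$. For $m\ge0$ the
function in question is
\begin{equation}
 C_m(t)=\bigl\langle\sigma^-_1\sigma^+_{m+1}(t)\bigr\rangle_T
 =\lim_{L\to\infty}
 \frac{\tr\{\re^{-H_L/T}\sigma_1^-\re^{\ii H_Lt}\sigma^+_{m+1}\re^{-\ii H_Lt}\}}
      {\tr\{\re^{-H_L/T}\}} .
\end{equation}
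We shall use the variables
\begin{equation}
 c=\frac h{4J},\quad \tau=-4J\Bigl(t-\frac{\ii}{2T}\Bigr),\quad r=4J|t|,\quad
 N=m+r+2,\quad \Lambda=\ln\frac TJ .
\end{equation}

Two asymptotic regimes have been explored. In the first one $m$ and $t$ are fixed
and $T\to\infty$. The auto-correlation function then becomes a Gaussian
\cite{BrJa,CaPe}, and Perk and Capel \cite{PeCa} computed the first terms in
$1/T$ for $m\le2$ and $h=0$. The main theorem of \cite{GKS} states that
$C_m=C_m^{(0)}(1+\cO(T^{-2}))$ for $0<h<4J$, where
\begin{equation}\label{lead}
 C^{(0)}_m(t)=\frac12\Bigl(-\frac JT\Bigr)^m\re^{\ii c\tau-\tau^2/4}K_m(\tau) .
\end{equation}
The factor $K_m$ is described there by two auxiliary polynomials and a time
integral of a rational expression in Bessel functions.

In the second regime $T$ is fixed and $N\to\infty$. Starting from a determinant
representation of Colomo et al.\ \cite{CIKT}, Its et al.\ \cite{IIKS} found
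exponential decay, with exponent
\begin{equation}\label{iiks}
 \int_{-\pi}^\pi\frac{\rd p}{2\pi}\,|m-r\sin p|\,
 \ln\Bigl|\tgh\frac{h-4J\cos p}{2T}\Bigr| \qquad (0\le h<4J).
\end{equation}
The amplitude in the spacelike regime was obtained in \cite{GKS2}. The case
$m=h=0$ is equivalent to the critical Ising chain treated in \cite{DeZh,HMNY}.

The two limits do not commute. Stolze, N\"oppert and M\"uller \cite{SNM} observed
the crossover between them numerically, and the data of \cite{KrSt} for XY
chains suggest a crossover time of order $\ln T$. This scale already appears in
\cite{Mohan}, but the decay law proposed there was found in \cite{SNM} to be
incompatible with the numerical data and with \eqref{iiks}. We know of no
published analytic description of the crossover.

We prove three results. Theorem~\ref{th:series} states that, for every $h$,
\eqref{lead} is the first term of a convergent series and that
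\begin{equation}\label{Km}
 K_m(\tau)=\det_{1\le j,k\le m}
 \Bigl[\frac2\tau\,(1+j-k-\ii c\tau)\,I_{1+j-k}(\tau)\Bigr],\qquad K_0=1 .
\end{equation}
Theorem~\ref{th:range} makes the error of \eqref{lead} uniform. For large $N$ the
relative error is at most $N^A\re^{2(\Lambda_c-\Lambda)}$, as long as this is
small, where $A$ is a constant and
\begin{equation}\label{Lc}
 \Lambda_c(m,r)=\sqrt{r(r-m)}-m\arch\sqrt{r/m}\quad(m<r),\qquad
 \Lambda_c(m,r)=0\quad(m\ge r).
\end{equation}
This holds for all $m$ if $|h|\le3J/2$, and for $m\le J|t|$ at any field. The
threshold $\Lambda_c=\Lambda$ is sharp to leading order. For fixed $m$ it reads
$4J|t|\sim\ln(T/J)$.

Our main result, Theorem~\ref{th:main}, covers both sides of the threshold. It has
the form
\begin{equation}\label{mainresult}
 \ln|C_m(t)|=-\cF(m,r,\Lambda)+\cO\bigl(N\ln\min\{N,\Lambda\}\bigr)
\end{equation}
uniformly in $m$, $t$ and large $T$. The function $\cF$, defined in \eqref{defF},
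is at least of order $N\min\{N,\Lambda\}$. Hence \eqref{mainresult} gives the
leading behaviour whenever $T$ and $N$ both tend to infinity, at whatever
relative speed. The upper bound in \eqref{mainresult} holds everywhere. The lower
bound holds everywhere if $h=0$, for most times in every unit interval if
$|h|\le3.6J$, and for most fields in any bounded interval at every $m$ and $t$.

The plan of the article is this. Sections~\ref{sec:det} and~\ref{sec:series}
contain a determinant representation and the convergent series. In
Sections~\ref{sec:proj} and~\ref{sec:lower} we bound $|C_m|$ from above and below
by one Bessel kernel determinant, whose asymptotics is given in
Section~\ref{sec:bessel}. Sections~\ref{sec:range} and~\ref{sec:main} contain the
two uniform theorems, and Section~\ref{sec:concl} lists what remains open. The
appendices supply a WKB estimate and the existence of real zeros.

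\section{Fredholm determinant representation}\label{sec:det}
Except in the statements of the theorems we set $J=1$, and we write
$\beta=1/T$. We fix an arbitrary bound $h_0$ on $|h|$. The constants implied by
$\cO$, the positive constants $A$ (large) and $\kappa$ (small), and the meaning
of `large $T$' depend only on $h_0$. Their values may change from line to line.
Since $t\mapsto-t$ conjugates both $C_m$ and $C_m^{(0)}$, real times may be taken
non-negative.

We identify $\ell^2(\mathbb Z)$ with $L^2(\rd p/2\pi)$ through $e_j=z^j$,
$z=\re^{\ii p}$. A function $f$ acts by multiplication. Its Fourier coefficients
are $f_n$, and $f_\pm=\sum_{\pm n>0}f_nz^n$. The coordinate projections are
$P_{\ge j}$ and $P_{<j}$, and $S_j=P_{\ge j}-P_{<j}$. For operators
$\|\cdot\|_1$ is the trace norm. Let
\begin{equation}
 \epsilon=h-2(z+z^{-1}),\quad \theta=\tgh\frac{\beta\epsilon}2,\quad
 g=\ln\ch\frac{\beta\epsilon}2,\quad
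 \phi=\re^{\ii t\epsilon}(\re^{\beta\epsilon}+1).
\end{equation}
Then $\phi=\re^f$ with
\begin{equation}\label{deff}
 f=\ln2-\ii c\tau+\frac{\ii\tau}2(z+z^{-1})+g .
\end{equation}
For smooth functions $v,a,b$, with $v$ nowhere zero, the operator
\begin{equation}
 M[v;a,b]=v^{-1}P_{\ge0}\,v\,(P_{\ge m}+aP_{<m})
         +v^{-1}P_{<0}\,v\,(P_{<m}+bP_{\ge m})
\end{equation}
differs from the identity by an operator of trace class. On an open chain with
sites $-L,\dots,L$ we put $\mu_j=\prod_{k<j}\sigma_k^z$.

\begin{proposition}\label{prop:det}
The correlation function and the string correlation function
$G_m(t)=\lim_{L\to\infty}\langle\mu_j\,\mu_{j+m}(t)\rangle_T$ are given by
\begin{equation}\label{detrep}
 C_m=\re^{-f_0}\det M[\phi;z^{-1}\theta,z\theta],\qquad
 G_m=\det M[\phi;\theta,\theta].
\end{equation}
\end{proposition}
\begin{proof}
The KMS state of the infinite chain is unique, and the local dynamics converges
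in norm for either boundary condition \cite{Araki,BrRo}. We may therefore use
open chains. In terms of the Fermions $c_j^\dagger=(-1)^j\mu_j\sigma_j^-$
\cite{LSM} the Hamiltonian is, up to a constant, the second quantization of the
compression $\epsilon_L$ of $\epsilon$ to the chain. Let $\Gamma(X)$ be the
multiplicative second quantization of $X$. Then $\mu_j=\Gamma(S_j)$,
$\tr\Gamma(X)=\det(1+X)$ and
$\Gamma(X+\lambda e_0e_m^*)=\Gamma(X)+\lambda c_0^\dagger\Gamma(X)c_m$. Thus
\begin{equation}\label{gen}
 \langle\mu_0\mu_m(t)\rangle_T+(-1)^m\lambda\langle\sigma_0^-\sigma_m^+(t)\rangle_T
 =\det\bigl(\phi^{-1}(W+\lambda e_0e_m^*)\bigr),
\end{equation}
where $W=\re^{(\beta+\ii t)\epsilon}+S_0\re^{\ii t\epsilon}S_m$, and $\epsilon$
stands for $\epsilon_L$. We have
$W-\phi=S_0[\re^{\ii t\epsilon},S_m]+(S_0S_m-1)\re^{\ii t\epsilon}$. The operators
$[\epsilon_L,S_m]$ and $S_0S_m-1$ have finite rank and do not depend on $L$, and
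$\epsilon_L\to\epsilon$ strongly. By Duhamel's formula $\phi^{-1}(W-\phi)$
converges in trace norm, so \eqref{gen} holds in the limit. The choice of the
origin plays no role. Since $W=\phi M[\phi;\theta,\theta]$, the formula for $G_m$
follows.

The coefficient of $\lambda$ in \eqref{gen} is $\det(\phi^{-1}W')$, where $W'$
is obtained by setting row $0$ and column $m$ of $W$ to zero and adding
$e_0e_m^*$. With the isometries $\iota_j=P_{<j}+zP_{\ge j}$ this reads
\[
 W'=(\iota_0\phi\iota_0^*+e_0e_0^*)\,
 \bigl(\iota_0M[\phi;z^{-1}\theta,z\theta]\iota_0^*+e_0e_0^*\bigr)\,
 (\iota_0\iota_m^*+e_0e_m^*).
\]
The last factor permutes $m+1$ basis vectors cyclically and has determinant
$(-1)^m$. The first one is $\exp(\iota_0f\iota_0^*)$. Together with $\phi^{-1}$ it
contributes $\exp\tr(\iota_0f\iota_0^*-f)=\re^{-f_0}$.
\end{proof}

The function $v$ can be removed by a Wiener--Hopf factorization, in the manner of
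Basor and Widom \cite{BaWi}.

\begin{lemma}\label{lem:wh}
For any smooth $F,a,b$,
\[
 \det M[\re^F;a,b]=\exp\Bigl\{\sum_{k\ge1}kF_kF_{-k}\Bigr\}
 \det M\bigl[1;a\re^{F_+-F_-},b\re^{F_--F_+}\bigr].
\]
\end{lemma}
\begin{proof}
We may assume $F_0=0$. Let $X=P_{\ge0}F_-+P_{<0}F_+$ and
$Y=F_+P_{\ge m}+F_-P_{<m}$. By triangularity,
$\re^{-X}=P_{\ge0}\re^{-F_-}+P_{<0}\re^{-F_+}$ and
$\re^{-Y}=\re^{-F_+}P_{\ge m}+\re^{-F_-}P_{<m}$, whence
\[
 M[\re^F;a,b]=\re^{-F}\re^X\,M\bigl[1;a\re^{F_+-F_-},b\re^{F_--F_+}\bigr]\,\re^Y .
\]
The operator $X+Y-F$ is of trace class and has zero diagonal. Therefore
\[
 \partial_s\ln\det(\re^{-sF}\re^{sX}\re^{sY})=\tr(\re^{sX}Y\re^{-sX}-Y)=s\tr[X,Y].
\]
Replacing $m$ by $0$ changes $Y$ by a trace class operator and leaves $\tr[X,Y]$
unchanged. For $m=0$ each half-line contributes a commutator of two Toeplitz
operators with trace $\sum_{k\ge1}kF_kF_{-k}$. Integration over $0\le s\le1$
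finishes the proof.
\end{proof}

\section{The convergent high-temperature series}\label{sec:series}
Equation \eqref{detrep} continues $C_m$ to a holomorphic function of
$(\tau,h,\beta)\in\mathbb C^3$ in the domain $|\beta|(|h|+4)<\pi$.

\begin{theorem}\label{th:series}
For all $m$, $t$, $h$ and all $T>(|h|+4J)/\pi$,
\begin{equation}
 C_m(t)=\frac12\Bigl(-\frac JT\Bigr)^m\re^{\ii c\tau-\tau^2/4}
 \sum_{n=0}^\infty K_{m,n}(\tau,c)\Bigl(\frac JT\Bigr)^{2n}.
\end{equation}
The coefficients are entire functions, the series converges locally uniformly in
the above complex domain, and $K_{m,0}$ is the determinant \eqref{Km}.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:det} and Lemma~\ref{lem:wh},
\begin{equation}\label{hankel}
 C_m=\re^{-f_0+\sum_{k\ge1}kf_k^2}\,
 \det\bigl(P_{\ge m}+P_{<0}+P_{\ge0}\,w\,P_{<m}+P_{<0}\,\widetilde w\,P_{\ge m}\bigr),
\end{equation}
where $w=z^{-1}\theta\,\re^{f_+-f_-}$ and $\widetilde w(z)=w(1/z)$. At fixed $\tau$
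the function $f$ is even in $\beta$, and $w$ is odd. Multiplying the operator in
\eqref{hankel} by $S_0$ from the left and by $S_m$ from the right reverses the
signs of $w$ and $\widetilde w$, and $\det(S_0S_m)=(-1)^m$. The rows
$0,\dots,m-1$ are divisible by $\beta$. Hence $\beta^{-m}C_m$ is holomorphic and
even in $\beta$.

As $\beta\to0$ the other rows tend to those of the identity, so the leading term
of the determinant is that of $\det_{0\le j,k<m}(w_{j-k})$. From
$\re^{\ii\tau(z-1/z)/2}=\sum_n\ii^nI_n(\tau)z^n$ and
$I_{n-1}-I_{n+1}=2nI_n/\tau$ we get
\[
 w_{n-1}=-\beta\,\ii^{n-1}\frac2\tau(n-\ii c\tau)I_n(\tau)+\cO(\beta^3).
\]
The powers of $\ii$ drop out of the determinant, and the prefactor in
\eqref{hankel} tends to $\frac12\re^{\ii c\tau-\tau^2/4}$.
\end{proof}

For $m=1,2$ this agrees with the explicit correlation functions in
\cite[Appendix~C]{GKS}.

\section{Reduction to a pair of projections}\label{sec:proj}
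For $r\ge0$ we set $V=\re^{-\ii r\cos p}$ and
\begin{gather*}
 P=P_{\ge m},\quad P'=V^{-1}P_{\ge0}V,\quad Q=1-P,\quad Q'=1-P',\\
 S=P-Q,\quad S'=P'-Q',\quad D=\tfrac12(S'-S),\quad E=\tfrac12(S'+S).
\end{gather*}
The operators $D$ and $E$ are self-adjoint, $DE=-ED$, $D^2+E^2=1$, and $D^2$
commutes with $S$. Differentiating $P'$ with respect to $r$ gives an operator of
trace norm one, so that
\begin{equation}\label{trD}
 \|D\|_1\le m+r .
\end{equation}
The integral kernel of $D$ is
$D(p,p')=(V(p')/V(p)-\re^{\ii m(p-p')})/(1-\re^{\ii(p-p')})$. For $|p-p'|\le\pi$ it
is $\cO(\min\{N,|p-p'|^{-1}\})$. Hence
\begin{equation}\label{diagD}
 \sup_p\int\rd p'\,|D(p,p')|^2=\cO(N).
\end{equation}

Let $V_\pm=\exp(-\ii rz^{\pm1}/2)$. On $\ran P_{\ge0}$ the Toeplitz operator
$P_{\ge0}V$ has the inverse $V_+^{-1}P_{\ge0}V_-^{-1}$. Therefore
\begin{equation}\label{delta}
 \delta=\inf\{\|P'x\|:x\in\ran P,\ \|x\|=1\}\ge\re^{-r}.
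\end{equation}
Since $E^2=PP'P+QQ'Q$, the kernel of $E$ is
\begin{equation}
 \cK=\ran Q\cap\ran P'=V_-^{-1}\{\text{polynomials in $z$ of degree}<m\}.
\end{equation}
Note that $|V_-|^{-2}=\re^{r\sin p}$. We denote the orthogonal projection onto
$\cK$ by $\Pi$. Since $D=1$ on $\cK$, equation \eqref{diagD} implies
\begin{equation}\label{sup}
 \sup_p|k(p)|^2=\cO(N)\|k\|^2\qquad(k\in\cK).
\end{equation}

The Fourier coefficients of $V$ are $(-\ii)^nJ_n(r)$. Hence $D^2=PQ'P+QP'Q$,
restricted to $\ran P$, is unitarily equivalent to the square of the Hankel
matrix $\cJ_m=(J_{m+1+j+k}(r))_{j,k\ge0}$. Let $\lambda_n$ be the non-zero
eigenvalues of $\cJ_m^2$. By the two-subspace theorem \cite{Halmos} the non-zero
spectrum of $D^2$ on $\cK^\perp$ consists of the $\lambda_n$, each taken twice. In
particular, $E^2\ge\delta^2$ on $\cK^\perp$. For $0<\zeta\le1$ we define
\begin{equation}\label{defZ}
 Z_m(\zeta)=\det(E^2+\zeta^2D^2)^{1/2}
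 =\zeta^m\det\bigl(1-(1-\zeta^2)\cJ_m^2\bigr).
\end{equation}
This is an increasing function of $\zeta$. The matrix $\cJ_{m+1}^2$ is $\cJ_m^2$
without its first row and column, so Cramer's rule and \eqref{delta} give
\begin{equation}\label{Zshift}
 \re^{-2r}\le\zeta Z_m(\zeta)/Z_{m+1}(\zeta)\le1 .
\end{equation}

Applying Lemma~\ref{lem:wh} to $\phi$ and to $V$ we obtain, for every complex
$\tau$,
\begin{equation}\label{reduction}
 C_m=\frac12\exp\Bigl\{\ii c\tau-g_0+\sum_{k\ge1}kf_k^2+\frac{r^2}4\Bigr\}\det M,
 \qquad M=ES+P'aQ+Q'bP ,
\end{equation}
where $M=M[V;a,b]$ and
\begin{equation}\label{ab}
 a=z^{-1}\theta\,\re^{\gamma},\quad b=z\theta\,\re^{-\gamma},\quad
 \gamma=-(\tau+r)\sin p+g_+-g_- .
\end{equation}
The real time $t=r/4$ corresponds to $\tau=-r+2\ii\beta$. At this point we also
have
\begin{equation}\label{string}
 G_m=\det\bigl((E-\theta D)S\bigr),
\end{equation}
because $\phi^{-1}W=\frac12(1+\theta)+\frac12(1-\theta)S'S$.

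\begin{proposition}\label{prop:upper}
Fix $R>0$. For complex $h,\tau$ with $|h|\le R$, $|\tau+r|\le R$ and for large $T$,
\[
 \ln|C_m|\le\ln Z_m(\beta)+\cO(N),
\]
with constants that depend only on $R$.
\end{proposition}
\begin{proof}
The exponent in \eqref{reduction} is $\cO(N)$. The functions $a/\beta$ and
$b/\beta$ are bounded in $C^3$, so the Hankel operators $PaQ$ and $QbP$ have trace
norm $\cO(\beta)$. Since $P'Q=DQ$ and $Q'P=-DP$, equation \eqref{trD} gives
\begin{equation}\label{tracenorm}
 \|P'aQ\|_1+\|Q'bP\|_1=\cO(\beta N).
\end{equation}
Put $B=(E^2+\beta^2D^2)^{1/2}\ge\beta$. Then $MB^{-1}$ is the sum of the
contraction $ESB^{-1}$ and an operator $X$ with $\|X\|_1=\cO(N)$. By Weyl's
inequality the singular values of its finite sections are at most $1+s_j(X)$.
Thus $|\det M|\le\re^{\|X\|_1}\det B$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
The function $\theta$ changes sign at the Fermi points, so cancellations in the
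determinants are possible. We shall exclude them in two situations by exhibiting a
hidden positivity.

\subsection{Perturbations with positive real part}
\begin{lemma}\label{lem:accr}
Let $0<\zeta\le1$, and let $\omega$ be a function with $0\le\omega\le1$ and
$\ln\omega\in L^1$. If a bounded operator $\cA$ satisfies $\|\cA\|\le\zeta/2$ and
$\Re\cA\ge\zeta\omega$, then
\[
 \ln\bigl|\det\bigl((E-\cA D)S\bigr)\bigr|
 \ge\ln Z_m(\zeta)-AN\bigl(1+\|\ln\omega\|_{L^1}\bigr).
\]
\end{lemma}
\begin{proof}
The operator $(E-\cA D)S$ is the identity on $\ker D$. Its determinant is
therefore the limit of the determinants of its compressions to the spectral
subspaces $\{D^2>1/n\}$. These have finite dimension and are invariant under $S$,
$D$ and $E$. We work in one of them and write $ED^{-1}=-\ii L$,
$\cA=\Phi+\ii\Upsilon$ and $L'=L+\Upsilon$, with Hermitian $L,\Phi,\Upsilon$ and
$0<\Phi\le\zeta$. The modulus of the determinant is
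$|\det D|\,|\det(\Phi+\ii L')|$.

If $L'$ is invertible, then
\[
 |\det(\Phi+\ii L')|^2=\det(L')^2\,
 \det\bigl(1+(\Phi^{1/2}L'^{-1}\Phi^{1/2})^2\bigr).
\]
By the Cauchy--Binet formula in an eigenbasis of $\Phi$, this is a polynomial with
non-negative coefficients in the eigenvalues of $\Phi$. By continuity the same is
true for every $L'$. Hence
$\psi(s)=\ln|\det(\zeta(\Phi/\zeta)^s+\ii L')|$ is convex, and
\[
 \psi(1)\ge\psi(0)+\psi'(0)
 =\ln|\det(\zeta+\ii L')|+\tr\Bigl\{\frac{\zeta^2}{\zeta^2+L'^2}\ln\frac\Phi\zeta\Bigr\}.
\]
We have $\zeta^2(\zeta^2+L^2)^{-1}=\zeta^2D^2(E^2+\zeta^2D^2)^{-1}\le D^2$. So
$\zeta+\ii L'=(1+X)(\zeta+\ii L)$ with $\|X\|\le1/2$ and $\|X\|_1\le N/2$. It
follows that
\[
 \ln|\det D|+\psi(0)\ge\ln Z_m(\zeta)-N,\qquad
 \zeta^2(\zeta^2+L'^2)^{-1}\le4D^2 .
\]
The logarithm is operator monotone, and the logarithm of a compression dominates
the compression of the logarithm \cite{Davis}. Thus $\ln(\Phi/\zeta)\le0$ dominates
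the compression of $\ln\omega$. Using \eqref{diagD} we conclude that
$\psi'(0)\ge4\tr\{D^2\ln\omega\}\ge-AN\|\ln\omega\|_{L^1}$.
\end{proof}

\subsection{A shift of the time into the complex plane}
\begin{proposition}\label{prop:complex}
Let $-9/10\le c\le9/10$ and let $T$ be large. There is an $\eta\in[-3,3]$,
independent of $m$ and $r$, such that $\ln|C_m|\ge\ln Z_m(\beta)-AN$ at
$\tau=-r+\ii\eta$.
\end{proposition}
\begin{proof}
For real $\eta$ equation \eqref{ab} gives $a=\theta\re^{-\ii\varphi}$ and
$b=\bar a$, where
\[
 \varphi(p)=p+\eta\sin p+\ii(g_+-g_-)
\]
is real and odd. The last term is $\cO(\beta^2)$ in $C^1$. We fix $\eta$ by
requiring $\varphi(p_F)=\pi/2$, where $p_F=\arccos c$.

Consider first $\beta=0$ and $c\ge0$. Then
$0\le\eta=\arcsin(c)/\sqrt{1-c^2}<2.6$. On $[0,\pi]$ the function $\varphi$ is
concave, runs from $0$ to $\pi$, and is bounded by
$\arccos(-5/13)+2.4<3\pi/2$. So $\cos\varphi$ has a simple zero at $p_F$ and no
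other zero there. The case $c<0$ follows from $p\mapsto\pi-p$. By compactness,
$\cos\varphi/(\cos p-c)\ge\kappa$, and this persists for small $\beta$. Therefore
$-\Re a\ge\kappa|a|^2/\beta$. Replacing $M$ by $S'MS$ reverses the signs of $a$
and $b$ without changing $|\det M|$. We may thus assume that
$\Re a\ge\kappa|a|^2/\beta$.

Let $\cA_0=QaQ+P\bar aP$, $H=PaQ+Q\bar aP$ and $\cA=\cA_0(1-H)^{-1}$. The
relations $DQ=P'Q$, $DP=-Q'P$, $EP=P'P$, $EQ=-Q'Q$ give
\[
 MS=E-D\cA_0-EH=(E-D\cA)(1-H).
\]
Here $\det(1-H)=1+\cO(\beta)$ and $\|\cA\|=\cO(\beta)$. For $v=(1-H)u$ put
$s^2=\|aPu\|^2+\|aQu\|^2$. Then $\|Hu\|\le s$, $\|\cA_0u\|\le s$ and
$\|av\|\le2s$. For small $\beta$ we obtain
\[
 \Re\langle v,\cA v\rangle
 =\Re\langle u,\cA_0u\rangle-\Re\langle Hu,\cA_0u\rangle
 \ge\Bigl(\frac\kappa\beta-1\Bigr)s^2\ge\frac\kappa{8\beta}\|av\|^2 .
\]
Hence $\Re\cA\ge\kappa\beta(c-\cos p)^2$. Taking adjoints and applying
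Lemma~\ref{lem:accr} to $\cA^*$ with $\zeta=A\beta$ proves the claim.
\end{proof}

\subsection{Real times at zero field}
\begin{proposition}\label{prop:zero}
For $h=0$, large $T$, all $m$ and all real $t$ we have
$\ln|C_m(t)|\ge\ln Z_m(\beta)-AN$.
\end{proposition}
\begin{proof}
We start from the decoupling into two Ising chains \cite{PeCa,MuSh}, in the form
\begin{equation}\label{ising}
 |2C_m|^2=|G_{2\lfloor m/2\rfloor}\,G_{2\lceil m/2\rceil}| .
\end{equation}
To see it, let $(\gamma_j,\gamma_j')=(\mu_j\sigma_j^x,\mu_j\sigma_j^y)$ for even
$j$, and exchange the two entries for odd $j$. The Hamiltonian of the open chain
is the sum of two commuting Majorana chains $\sum\pm\ii\gamma_j\gamma_{j+1}$ and
$\sum\pm\ii\gamma'_j\gamma'_{j+1}$, which become identical after sign changes of
the generators. Put $\varpi_j=\prod_{k<j}\gamma_k$ and
$\varpi_j'=\prod_{k<j}\gamma'_k$. Up to phases $\mu_j=\varpi_j\varpi_j'$, while
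$\sigma_j^x$ is $\varpi_{j+1}\varpi_j'$ for even $j$ and $\varpi_j\varpi'_{j+1}$
for odd $j$. Expectation values factorize over the two chains, so
$|\langle\varpi_j\varpi_k(t)\rangle_T|^2=|\langle\mu_j\mu_k(t)\rangle_T|$. Since
$\langle\sigma_0^x\sigma_m^x(t)\rangle_T\to2C_m$, we obtain \eqref{ising}. In view
of \eqref{Zshift} it remains to bound \eqref{string} for even $m$.

Put $p=\pi/2+\vartheta$, so that $\theta=\tgh(2\beta\sin\vartheta)$. We conjugate
all operators with $\exp\{\frac\ii2((1-m)\vartheta+r\sin\vartheta)\}$. They then act
on antiperiodic functions, and
\[
 S=\re^{\ii\Psi}\Sigma\re^{-\ii\Psi},\quad S'=\re^{-\ii\Psi}\Sigma\re^{\ii\Psi},
 \qquad\Psi=\tfrac12(m\vartheta+r\sin\vartheta),
\]
where $\Sigma$ multiplies $\re^{\ii k\vartheta}$, $k\in\mathbb Z+\frac12$, by the
sign of $k$. The reflection $\vartheta\mapsto-\vartheta$ maps $S$ to $-S'$. So $D$
preserves parity and $E$ reverses it. Let $\sT$ multiply odd functions by
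$\cot(\vartheta/2)$ and even functions by $\tan(\vartheta/2)$. This is a continuous
involution of the smooth antiperiodic functions, since the odd ones vanish at $0$
and the even ones at $\pi$. In particular $\sT D$ has a smooth kernel and is of
trace class.

We claim that $E\sT D$ is anti-Hermitian. It preserves parity, so it suffices to
test it on smooth functions $u$ of definite parity. Let $u$ be odd, and split
$\re^{-\ii\Psi}u=v_++v_-$ into positive and negative frequencies. From $Su=Eu-Du$
and $|Su|^2=|u|^2-4\Re(v_+\bar v_-)$ we get
\[
 \Re\langle Eu,\sT Du\rangle
 =2\Re\ \mathrm{p.v.}\!\int_{-\pi}^\pi\frac{\rd\vartheta}{2\pi}
   \cot\frac\vartheta2\;v_+\bar v_-
 =2\Re\bigl(\ii\,v_+(0)\bar v_-(0)\bigr).
\]
In the second step we used that $v_+\bar v_-$ has only positive frequencies. The
result is zero because $v_+(0)+v_-(0)=0$. For even $u$ the same calculation
applies at $\vartheta=\pi$.

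The operator $\Phi=\theta\sT$ is bounded, with
$\frac12\beta\sin^2\vartheta\le\Phi\le4\beta$. On smooth functions
$\Phi\sT=\theta$ and $\|\Phi^{1/2}\sT u\|=\|\Phi^{1/2}u\|$. By
Lemma~\ref{lem:accr} the proof is complete once we show that
\begin{equation}\label{signfree}
 \bigl|\det\bigl((E-\theta D)S\bigr)\bigr|=\bigl|\det\bigl((E-\Phi D)S\bigr)\bigr| .
\end{equation}
Let $E_s=E+\ii s\Phi D$. The entire function $\det(E_sS)$ is non-zero at $s=\ii$ by
Lemma~\ref{lem:accr}. Hence $E_s$ is invertible for small real $s\ne0$. The
operators $E_s^*D=ED-\ii sD\Phi D$ and $E_s^*\sT D=E\sT D-\ii sD\theta D$ are
anti-Hermitian. So are, therefore,
\[
 X_1=\Phi^{1/2}\sT DE_s^{-1}\Phi^{1/2},\qquad X_2=\Phi^{1/2}DE_s^{-1}\Phi^{1/2}.
\]
As $X_1^*X_1=X_2^*X_2$, it follows that $|\det(1-X_1)|=|\det(1-X_2)|$. Multiplying
by $|\det(E_sS)|$ gives \eqref{signfree} with $E_s$ in place of $E$. Finally we
let $s\to0$.
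\end{proof}

\section{Asymptotics of the Bessel determinant}\label{sec:bessel}
Let $q(u)=r^2u^2-\chi u+m^2$ and $\chi_*=r^2+m^2$. For $m<r$ and
$2mr\le\chi\le\chi_*$ the roots of $q$ satisfy $0\le u_-\le u_+\le1$. We define
the complete elliptic integrals
\begin{equation}\label{NL}
 \cN(\chi)=\frac1{2\pi}\int_{u_-}^{u_+}\frac{\rd u}u\sqrt{\frac{-q(u)}{1-u}},\qquad
 \cL(\chi)=\frac12\int_{u_+}^1\frac{\rd u}u\sqrt{\frac{q(u)}{1-u}} .
\end{equation}
As $\chi$ runs from $2mr$ to $\chi_*$, $\cN$ increases from $0$, and $\cL$
decreases strictly from the value $\Lambda_c\le r$ of \eqref{Lc} to $0$. We set
$\nu=\cN\circ\cL^{-1}$ on $[0,\Lambda_c]$ and $\nu=0$ beyond $\Lambda_c$. For
$m\ge r$ we set $\nu=0$. The crossover function is
\begin{equation}\label{defF}
 \cF(m,r,\Lambda)=m\Lambda+2\int_0^\Lambda\rd\ell\;\nu(\ell).
\end{equation}
It is continuous and homogeneous of degree two in its three arguments.

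We shall need the relations
\begin{equation}\label{nu}
 m+2\nu(0)=\int_{-\pi}^\pi\frac{\rd p}{2\pi}|m-r\sin p|,\qquad
 0\le\nu(0)-\nu(\ell)\le\sqrt{r\ell}.
\end{equation}
The first one is an elementary integration. For the second one put
$\chi=\chi_*-sr^2$, so that $q=(1-u)(m^2-r^2u)+sr^2u$. Subadditivity of the square
root gives $\cN(\chi_*)-\cN(\chi)\le r\sqrt s/2$, while $q\ge r^2u(s-1+u)$ gives
$\cL(\chi)\ge\pi rs/4$.

Moriya, Nagao and Sasamoto \cite{MNS} showed that the discrete and the continuous
Bessel kernel have the same Fredholm determinant. In our notation, $\cJ_m^2$ has
the same non-zero eigenvalues as $\mathcal B^2$, where $\mathcal B$ is the operator
on $L^2(0,1)$ with kernel $\frac r2J_m(r\sqrt{uv})$. According to Slepian
\cite{Slepian}, $\mathcal B$ has a complete system of eigenfunctions $\varphi_n$,
$n\ge0$, where $\varphi_n$ has $n$ zeros in $(0,1)$ and solves
\begin{equation}\label{ode}
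 4u\bigl(u(1-u)\varphi'\bigr)'=q(u)\varphi
\end{equation}
with $\chi=\chi_n$, and $\chi_0<\chi_1<\cdots$. We label the $\lambda_n$
accordingly and put $\ell_n=\frac12\ln(\lambda_n/(1-\lambda_n))$. The next lemma
is a WKB estimate of standard type. Because we need it uniformly in $m$, it is
proved in Appendix~\ref{app:wkb}.

\begin{lemma}\label{lem:wkb}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] If $\chi_n<\chi_*$, then $m<r$, $\chi_n>2mr$ and
$\ell_n=\cL(\chi_n)+\cO(\ln N)$.
\item[(b)] If $\chi_n\ge\chi_*$, then $\ell_n\le A\ln N$.
\item[(c)] If $m<r$ and $2mr\le\chi\le\chi_*$, then
$\#\{n:\chi_n<\chi\}=\cN(\chi)+\cO(\ln N)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:bessel}
We have $\delta^{-1}\le N^A\re^{\Lambda_c}$. Uniformly in $m,r\ge0$ and
$\Lambda\ge2$,
\[
 \ln Z_m(\re^{-\Lambda})=-\cF(m,r,\Lambda)+\cO\bigl(N\ln\min\{N,\Lambda\}\bigr).
\]
\end{proposition}
\begin{proof}
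Since $\sum_n\lambda_n\le N$, definition \eqref{defZ} gives
\[
 -\ln Z_m(\re^{-\Lambda})=m\Lambda+2\sum_{\ell_n>0}\min\{\ell_n,\Lambda\}+\cO(N),
\]
and the sum has $\cO(N)$ terms. For $r<1$ both claims now follow from
\eqref{delta}. Let $r\ge1$. The bound on $\delta=(1-\max\lambda_n)^{1/2}$ follows
from (a) and (b). By (a), (b) and (c) the sum equals, up to $\cO(N\ln N)$,
\[
 \int_0^{\min\{\Lambda,\Lambda_c\}}\rd\ell\;\#\{n:\chi_n<\cL^{-1}(\ell)\}
 =\int_0^\Lambda\rd\ell\;\nu(\ell)+\cO(N\ln N).
\]
This settles the case $N\le\Lambda^4$.

Let $N>\Lambda^4$. Then $\cF=\Lambda(m+2\nu(0))+\cO(N)$ by \eqref{nu}. At least
$\nu(\Lambda+A\ln N)-A\ln N$ of the $\ell_n$ exceed $\Lambda$, so \eqref{nu} also
gives $\ln Z_m\le-\cF+\cO(N)$. Conversely, concavity of the logarithm gives
$\ln Z_m\ge-\Lambda\tr D^2$, and $\tr D^2=\sum_k|m+k|J_k(r)^2$. The distribution
$J_k(r)^2$ has characteristic function $J_0(2r\sin(s/2))$, and that of $r\sin p$ is
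$J_0(rs)$. From $\pi|x|=\int\rd s\,(1-\cos xs)/s^2$ we obtain
\[
 |\tr D^2-m-2\nu(0)|\le\int\frac{\rd s}{s^2}\min\{2,r|s|^3\}=\cO(r^{1/3}).
\]
Hence $\ln Z_m\ge-\cF-\cO(N)$.
\end{proof}

Elliptic rate functions of this kind were found by the Coulomb gas method for the
Bessel kernel of fixed order in \cite{MNS}, and rigorously for the sine kernel in
\cite{BDIK}.

\section{Range of validity of the leading term}\label{sec:range}
We first show that the matrix behind $K_m$ is well conditioned.

\begin{lemma}\label{lem:cond}
Let $N$ be large enough. Assume that either $m\le r/4$ and $c\in\mathbb C$,
$\Im c\le0$, or that $-3/8\le c\le3/8$. Then $\Pi z^{-1}(\cos p-c)\Pi$ has an
inverse on $\cK$ of norm $\cO(N^3)$. The constants do not depend on $c$.
\end{lemma}
\begin{proof}
Let $m\le r/4$ and $k\in\cK$, $\|k\|=1$. With $s=\sin^2(\vartheta/2)$ we have
\[
 |k(\tfrac\pi2+\vartheta)|^2+|k(\tfrac\pi2-\vartheta)|^2=G(s)\re^{-2rs}
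\]
for a polynomial $G$ of degree less than $m$. By \eqref{sup},
$G=\cO(N\re^{r/4})$ on $[0,1/8]$. Chebyshev's inequality for polynomials gives
$G(s)=\cO(N\re^{r/4}(32s)^{r/4})$ for $s\ge1/8$. For $s\ge1/2$, that is for
$p\notin[0,\pi]$, it follows that $|k|^2=\cO(N\re^{-r/20})$. Now
\begin{multline*}
 \Im\bigl\{\langle k,z^{-1}(\cos p-c)k\rangle\langle k,zk\rangle\bigr\}\\
 \ge\frac12\iint\frac{\rd p\,\rd p'}{4\pi^2}
 (\cos p-\cos p')\sin(p'-p)\,|k(p)k(p')|^2 .
\end{multline*}
On $[0,\pi]^2$ the trigonometric factor is at least $\frac12|\sin(p'-p)|^3$. By
\eqref{sup} the set $|\sin(p'-p)|\le\kappa/N$ carries at most half of the mass. So
the right hand side is at least $\kappa N^{-3}$, which proves the first case.

It remains to treat $m>r/4$ and real $|c|\le3/8$. We use the scalar product with
weight $\re^{r\sin p}$, in which $\Pi$ projects onto the polynomials of degree less
than $m$. Let $\pi_n$ be the monic orthogonal polynomials and
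$\rho=\|\pi_{m+1}\|/\|\pi_m\|$. Integrating the $p$-derivative of
$\overline{z\pi_m}\,\pi_{m+1}\re^{r\sin p}$ gives
\[
 (m+1)\bigl(\|\pi_m\|^2-\|\pi_{m+1}\|^2\bigr)
 =\frac{\ii r}2\langle z^2\pi_m,\pi_{m+1}\rangle .
\]
Thus $1-\rho^2\le2\rho$ and $\rho\ge\sqrt2-1>3/8$.

The adjoint of our operator is $\frac12\Pi(z^2-2cz+1)\Pi$. Let $u$ be a polynomial
of degree less than $m$, $\|u\|=1$, and $v=(z^2-2cz+1)u$. Then
$zu=\alpha\pi_m+\Pi zu$ and $v=\alpha\pi_{m+1}+\alpha'\pi_m+\Pi v$ for some
$\alpha,\alpha'$, and $\|v\|^2\ge2\rho|\alpha\alpha'|\|\pi_m\|^2$. On the unit circle
$|v|^2=2\Re\{\overline{(1-cz)u}\,v\}$. Therefore
\[
 \|v\|^2\le2(1+|c|)\|\Pi v\|+\frac{|c|}\rho\|v\|^2 .
\]
Since $|v|=2|\cos p-c||u|$, equation \eqref{sup} gives $\|v\|^2\ge\kappa N^{-2}$.
Hence $\|\Pi v\|\ge\kappa N^{-2}$.
\end{proof}

\begin{theorem}\label{th:range}
There are $A$ and $N_0$, depending only on $h_0/J$, with the following property.
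Let $t$ be real, $|h|\le h_0$ and $N\ge N_0$, and assume that $|h|\le3J/2$ or
$m\le J|t|$. Then
\begin{equation}\label{range}
 \biggl|\frac{C_m(t)}{C_m^{(0)}(t)}-1\biggr|
 \le N^A\re^{2\Lambda_c(m,r)}\Bigl(\frac JT\Bigr)^2
\end{equation}
whenever the right hand side is at most one.
\end{theorem}
\begin{proof}
The operator $M_0=ES+\Pi=(E-\Pi)S$ has an inverse of norm at most $\delta^{-1}$. It
maps the summands of $\ran P\oplus\cK\oplus(\ran Q\ominus\cK)$ onto those of
$(\ran P'\ominus\cK)\oplus\cK\oplus\ran Q'$. In the first decomposition
\begin{equation}\label{blocks}
 M_0^{-1}M=\begin{pmatrix}1&X_1&X_2\\0&\Pi a\Pi&X_3\\X_4&0&1\end{pmatrix}.
\end{equation}
Here $\|X_1\|,\|X_2\|=\cO(\beta/\delta)$, $\|X_3\|=\cO(\beta)$, and
$\|X_4\|_1=\cO(\beta N/\delta)$ by \eqref{tracenorm}. Extracting the lowest order in
$\beta$ from \eqref{reduction} and \eqref{blocks}, at fixed $\tau$ and $r$, we see
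that
\begin{equation}\label{C0}
 C_m^{(0)}=\tfrac12\re^{\ii c\tau-\tau^2/4+r^2/4}\,\det M_0\;{\det}_\cK(\Pi a^0\Pi),
\end{equation}
where $a^0=2\beta z^{-1}(c-\cos p)\re^{-(\tau+r)\sin p}$.

Now set $\tau=-r+2\ii\beta$. By assumption $\beta\le N^{-A/2}$, so
Lemma~\ref{lem:cond} shows that $\Pi a\Pi$ and $\Pi a^0\Pi$ have inverses of norm
$\cO(N^3/\beta)$. The determinant of \eqref{blocks} is ${\det}_\cK(\Pi a\Pi)$ times
\[
 \det\bigl(1-(X_2-X_1(\Pi a\Pi)^{-1}X_3)X_4\bigr)=1+\cO(N^4\beta^2\delta^{-2}).
\]
Since $a-a^0=\cO(\beta^3)$, replacing $a$ by $a^0$ costs a factor
$1+\cO(N^4\beta^2)$. The exponents in \eqref{reduction} and \eqref{C0} differ by
$\cO(N\beta^2)$. The bound on $\delta$ in Proposition~\ref{prop:bessel} completes
the proof.
\end{proof}

\section{High-T asymptotics for all distances and times}\label{sec:main}
\begin{theorem}\label{th:main}
For every $h_0>0$ there are $A$ and $T_0/J$, depending only on $h_0/J$, such that
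the following holds for $T\ge T_0$, $|h|\le h_0$, $m\ge0$ and $0<\alpha<1$. For
real $t$ put
\[
 \Delta=\ln|C_m(t)|+\cF(m,r,\Lambda),\qquad \mathcal E=N\ln\min\{N,\Lambda\}.
\]
\begin{enumerate}
\item[(i)] $\Delta\le A\mathcal E$ for all $t$.
\item[(ii)] If $h=0$, then $|\Delta|\le A\mathcal E$ for all $t$.
\item[(iii)] If $|h|\le3.6J$, then $|\Delta|\le A(\mathcal E+N|\ln\alpha|)$ on every
time interval of length $1/J$, outside a subset of measure at most $\alpha/J$.
\item[(iv)] For every $t$ the bound in (iii) holds for all $h\in[-h_0,h_0]$ outside a
set of measure at most $\alpha h_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:bessel} it suffices to compare $\ln|C_m|$ with
$\ln Z_m(\beta)$. Then (i) is Proposition~\ref{prop:upper}, and (ii) follows with
Proposition~\ref{prop:zero}.

For the rest we use the minimum modulus theorem
\cite[Ch.~I, Theorem~11]{Levin}. If $F$ is holomorphic in $|x|\le2\re R$, with
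$F(0)=1$ and $|F|\le\re^B$, and if $0<s<1$, then
$\ln|F|\ge-(2+\ln(3\re/2s))B$ in $|x|\le R$, outside discs whose radii add up to
at most $4sR$.

To obtain (iv) we apply this to $C_m$ as a function of $h$, divided by its value at
$h=0$. Propositions~\ref{prop:upper} and~\ref{prop:zero} give $B=\cO(N)$.

For (iii) consider the interval $r_0\le r\le r_0+4$. We apply the theorem to $C_m$
as a function of $\tau$, on a disc of fixed radius around $-r_0+\ii\eta$.
Propositions~\ref{prop:upper} and~\ref{prop:complex} give $B=\cO(N)$. This yields
the lower bound with $Z_m$ taken at $r_0$. The same two propositions, used at
$\tau=-r+\ii\eta$, show that $\ln Z_m|_r\le\ln Z_m|_{r_0}+\cO(N)$.
\end{proof}

\begin{remark}
We have $\cF\ge m\Lambda$, and for $m\le r/2$ homogeneity and continuity give
$\nu(\kappa r)\ge\kappa r$. Hence $\cF\ge\kappa Nn$ for $N\ge3$, where
$n=\min\{N,\Lambda\}$. The relative error $\mathcal E/\cF$ is thus
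$\cO(n^{-1}\ln n)$. For $N\gg\Lambda$ equation \eqref{nu} shows that $-\cF$ reduces
to the high-temperature limit of \eqref{iiks}. Statement (ii) cannot be extended
to all fields, since $C_5$ has real zeros at every large $T$
(Appendix~\ref{app:zeros}).
\end{remark}

The theorem implies that the threshold in \eqref{range} is sharp.

\begin{corollary}
Let $T\to\infty$ with $m/\Lambda\to x$ and $r/\Lambda\to y$, either at $h=0$ or
outside the exceptional sets of (iii) or (iv) for a fixed $\alpha$. Then
$\Lambda^{-2}\ln|C_m|\to-\cF(x,y,1)$. If $\Lambda_c(x,y)>1$, then
\[
 \liminf\Lambda^{-2}\ln\bigl|C_m/C_m^{(0)}\bigr|>0 .
\]
If $\Lambda_c(x,y)<1$ and the assumptions of Theorem~\ref{th:range} on $h$, $m$ and
$N$ hold, then $C_m/C_m^{(0)}\to1$.
\end{corollary}
\begin{proof}
The first and the last claim follow from Theorems~\ref{th:main}
and~\ref{th:range}. In \eqref{C0} we have $|\det M_0|=\prod_n(1-\lambda_n)$.
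Letting $\Lambda\to\infty$ in Proposition~\ref{prop:bessel} evaluates this product,
and we find
\[
 \ln|C_m^{(0)}|\le-m\Lambda-2\int_0^{\Lambda_c}\rd\ell\;\nu(\ell)+\cO(N\ln N).
\]
The main term lies below $-\cF$ by $2\int_\Lambda^{\Lambda_c}\rd\ell\,\nu(\ell)$,
which is of order $\Lambda^2$ if $\Lambda_c(x,y)>1$.
\end{proof}

For the auto-correlation function the crossover takes a closed form. Let
$\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k$, and
$\mathbf K',\mathbf E'$ those of modulus $k'=\sqrt{1-k^2}$.

\begin{corollary}
For $m=0$ we have $\cF=4J^2t^2$ if $4J|t|\le\ln(T/J)$. At later times
\begin{equation}
 \cF=\frac{r^2k'^2}4+\frac{r\Lambda}\pi\bigl(\mathbf E-k'^2\mathbf K\bigr),
 \qquad\text{where}\quad \mathbf E'-k^2\mathbf K'=\frac\Lambda r .
\end{equation}
In particular $\cF\sim\frac8\pi J|t|\ln(T/J)$ for $r\gg\Lambda$.
\end{corollary}
\begin{proof}
With $\chi=r^2k^2$ we find $\cN=\frac r\pi(\mathbf E-k'^2\mathbf K)$ and
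$\cL=r(\mathbf E'-k^2\mathbf K')$. Their $k$-derivatives are $rk\mathbf K/\pi$ and
$-rk\mathbf K'$. Legendre's relation gives
$\cL\,\rd\cN-\cN\,\rd\cL=\frac12r^2k\,\rd k$, so that
$2\cN\,\rd\cL=\rd(\cN\cL+r^2k'^2/4)$. We integrate, starting from $k=1$.
\end{proof}

\section{Conclusions}\label{sec:concl}
The high-temperature formula of \cite{GKS} is the first term of a convergent
series and reduces to the Toeplitz determinant \eqref{Km}. Under the assumptions
of Theorem~\ref{th:range} it stays accurate up to the curve
$\Lambda_c(m,r)\approx\ln(T/J)$. Beyond this curve the decay is governed by the
elliptic function $\cF$, which connects the Gaussian law with the exponential law
of \cite{IIKS}.

Three points remain open. For $|h|>3.6J$ our lower bound holds for most fields,
not for a prescribed one. For $|h|>3J/2$ we have proved \eqref{range} only in the
cone $m\le J|t|$. Finally, beyond the threshold we have not determined the phase
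of $C_m$ or the subleading terms in $\ln|C_m|$.

\appendix
\section{Eigenvalues of the finite Hankel transform}\label{app:wkb}
We prove Lemma~\ref{lem:wkb}. The eigenvalue equation of $\mathcal B$ extends
$\varphi=\varphi_n$ to $(0,\infty)$ as $u^{m/2}$ times an entire function. Both
exponents of \eqref{ode} at $u=1$ are zero, so we may normalize $\varphi(1)=1$. The
Hankel transform is unitary on $L^2(0,\infty)$. Hence
$\lambda_n\int_0^\infty\varphi^2=\int_0^1\varphi^2$, that is,
\begin{equation}\label{ratio}
 \re^{2\ell_n}=\int_0^1\rd u\,\varphi^2\Big/\int_1^\infty\rd u\,\varphi^2 .
\end{equation}

\subsection{Bounds on the separation constant}
Equation \eqref{ode} gives
\[
 \chi_n\int_0^1\rd u\,\varphi^2=\int_0^1\rd u\,
 \bigl[4u(1-u)\varphi'^2+(r^2u+m^2/u)\varphi^2\bigr].
\]
So $\chi_n>\inf_{0<u\le1}(r^2u+m^2/u)$, which proves the first two claims in (a).
Comparison with the case $m=0$, $r=1$ gives $\chi_n\ge\kappa$, and thus
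$u_+\ge\kappa N^{-2}$. The Hankel transform maps $-4\partial_uu\partial_u+m^2/u$ to
multiplication by $r^2v$, and the transform of $\varphi$ is supported in $v\le1$.
Hence $\int_0^\infty(4u\varphi'^2+m^2\varphi^2/u)\le r^2\int_0^\infty\varphi^2$, and
$\chi_n\le r^2(1+1/\lambda_n)$. If $\chi_n>3N^2$, then $\ell_n<0$. From now on we
assume $0\le\chi\le3N^2$.

\subsection{The interval $0<u<1$}
Substituting $u=(1+\re^{-2y})^{-1}$ turns \eqref{ode} into
$\varphi_{yy}=U\varphi$ on $\mathbb R$, where $U=(1-u)q(u)=\cO(N^2)$. The set
$\{U<0\}$ is an interval $(y_-,y_+)$. In the range where \eqref{NL} is defined,
$\pi\cN=\int_{y_-}^{y_+}\sqrt{-U}$ and $\cL=\int_{y_+}^\infty\sqrt U$. If
$\chi_n\ge\chi_*$, then $y_+=\infty$, and we put $\cL=0$.

Let $Y=A\ln N$. For $y\ge Y$ we have $U=\cO(N^2\re^{-2y})$, and for $y\le-Y$ we have
$U=m^2+\cO(N^2\re^{2y})$. Let $I=[y_1,y_2]$, where $y_1,y_2$ are the points of
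$[-Y,Y]$ closest to $y_-,y_+$. Put $\omega=(1+|U|)^{1/2}$. As $U$ is a cubic in $u$,
the total variation of $\ln\omega$ is $\cO(\ln N)$.

For any real solution write $\varphi=\rho\sin\psi$ and
$\varphi_y=\omega\rho\cos\psi$. Where $U\le0$,
\begin{equation}\label{pruefer}
 \psi_y=\omega-\frac{\sin^2\psi}\omega+\frac{\omega_y}{2\omega}\sin2\psi,\qquad
 (\ln\rho)_y=\frac{\sin2\psi}{2\omega}-\frac{\omega_y}\omega\cos^2\psi .
\end{equation}
So the solution has $\cN(\chi)+\cO(\ln N)$ zeros in $I$. It has $\cO(1)$ zeros
elsewhere, because $U\ge0$ on $[-Y,Y]\setminus I$ and $U\ge-1/(4y^2)$ for $|y|>Y$.
By Sturm's comparison theorem a solution with $\chi_{n-1}<\chi\le\chi_n$ has
$n+\cO(1)$ zeros. This proves (c).

Now let $\varphi=\varphi_n$. The Volterra equation at $+\infty$ gives
$|\varphi-1|+|\varphi_y|\le1/2$ for $y\ge Y$. The bound on $u_+$ ensures that
$y_+>-Y$. If $y_+<Y$, then $\varphi>0>\varphi_y$ on $(y_+,\infty)$. There
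$G=\omega\varphi-\varphi_y$ satisfies
\[
 -G_y=\omega G-(1+\omega_y)\varphi,\qquad 0<\varphi\le G/\omega .
\]
Integrating, we get $\ln G(y_+)=\cL+\cO(\ln N)$. If $y_+\ge Y$, then $\cL=\cO(1)$.
In both cases \eqref{pruefer} shows that
\begin{equation}\label{size}
 \ln(|\varphi|+|\varphi_y|)=\cL+\cO(\ln N)\quad\text{on }I .
\end{equation}
On $(-\infty,y_-)$ the function $\varphi^2$ is bounded and convex, hence increasing.
The case $y_-<-Y$ occurs only for $m=0$, and then the Volterra equation at $-\infty$
gives $|\varphi|\le3|\varphi(-Y)|$ for $y\le-Y$. Thus $|\varphi|\le N^A\re^\cL$ on
$\mathbb R$. Conversely, \eqref{size} and $U=\cO(N^2)$ give
$\int\rd y\,\varphi^2\ge N^{-A}\re^{2\cL}$ over an interval of length $\kappa/N$
around $y_2$, where $\rd u/\rd y\ge N^{-A}$. We conclude that
\begin{equation}\label{inner}
 \ln\int_0^1\rd u\,\varphi^2=2\cL+\cO(\ln N).
\end{equation}

\subsection{The interval $u>1$}
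From $4u(u-1)\varphi'(u)=-\int_1^u\rd v\,q(v)\varphi(v)/v$ we see that
$\varphi\ge1/2$ on $[1,1+\kappa N^{-2}]$. So $\int_1^\infty\varphi^2\ge N^{-A}$.
Together with \eqref{ratio} and \eqref{inner} this proves (b) and the upper bound
in (a).

If $\chi_n<\chi_*$, then $(u-1)q(u)$ is positive and increasing for $u>1$. Sonin's
function $\varphi^2+4u^2(u-1)\varphi'^2/q$ therefore decreases from its value $1$ at
$u=1$. The function $\Xi(x)=\sqrt{x(x^2-1)}\,\varphi(x^2)$ satisfies
\[
 \Xi''+\bigl(r^2+\cO(N^2x^{-2})\bigr)\Xi=0\qquad(x\ge2).
\]
By Sonin's bound $r^2\Xi^2+\Xi'^2\le N^A$ at $x=N^2$, and by Gronwall's inequality
this persists for $x\ge N^2$. Hence $\varphi^2\le N^Au^{-3/2}$ for $u\ge1$, and
$\int_1^\infty\varphi^2\le N^A$. This completes the proof of (a). \qed

\section{Real zeros of the correlation function}\label{app:zeros}
\begin{proposition}
There is a compact set of real pairs $(t,h)$ that contains a zero of $C_5(t)$ for
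every sufficiently large $T$.
\end{proposition}
\begin{proof}
For $r>0$ the function $K_5(-r)$ is a polynomial of degree five in $c$. Indeed, its
leading coefficient is a non-zero multiple of $\det(I_{1+j-k}(r))$. By the
Karlin--McGregor formula \cite{KaMc} this determinant is proportional to the
probability that five adjacent random walkers end up shifted by one site without
having met, which is positive.

Let $r\to0$ at fixed $\xi=\ii cr$. After a diagonal conjugation the entries of
\eqref{Km} tend to the Taylor coefficients of $(x+\xi)\re^x$, of order $1+j-k$.
Inverting this power series evaluates the resulting Hessenberg determinant as
$\sum_{n=0}^5\xi^n/n!$. At $\xi=\ii y$ the imaginary part of this polynomial is
$y(y^4-20y^2+120)/120$, which vanishes only at $y=0$. By the argument principle two
of its roots have $\Re\xi>0$. So for some small $r_1>0$ the polynomial $K_5(-r_1)$
has a zero with $\Im c<0$. For some large $r_2$ the polynomial $K_5(-r_2)$ has no
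zero with $\Im c\le0$, by Lemma~\ref{lem:cond} and \eqref{C0}.

Choose $R$ such that all zeros lie in $|c|<R$ for $r_1\le r\le r_2$. Let $T$ be
large. By Theorem~\ref{th:series} and Hurwitz's theorem, $C_5$ has no zero on
$|c|=R$ for these $r$. In the lower half disc it has a zero for $r=r_1$ and none
for $r=r_2$. A zero must therefore cross the real $c$-axis at some intermediate
time.
\end{proof}

\end{document}
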